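\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage{theorem}
\theoremstyle{break}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\def\qed{\hfill$\Box$\par\medskip}
\newcommand{\e}{\epsilon}

\begin{document}
\title{Singularities of the discrete KdV equation\\ with two free initial values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Co-primeness is an algebraic form of singularity confinement. For the discrete
Korteweg-de Vries (dKdV) equation it is known when at least a whole half-line of
initial values consists of independent variables. We prove that two adjacent
variables are enough. If the parameter $\delta$ is an indeterminate, all other
initial values may be arbitrary non-zero constants, in any characteristic and on
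any staircase, and the tau functions remain absolutely irreducible and pairwise
co-prime. One variable is not enough. Numerical values of $\delta$ are allowed
under a non-archimedean inequality, which holds for all non-zero integer data
when $\delta$ is an integer other than $0,\pm1$.

{\tt MSC2020: 39A36, 39A14, 12E05, 12J25}

{\tt Keywords: singularity confinement, discrete KdV equation, co-primeness}
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
The singularity confinement test of Grammaticos, Ramani and Papageorgiou
\cite{SC} asks whether the zeros and poles created by a difference equation
disappear after finitely many steps. Its first example was Hirota's dKdV
equation \cite{Hirota}, whose bilinear form was later shown by Fomin and
Zelevinsky to have the Laurent property \cite{FZ}. Kanki, Mada and Tokihiro
\cite{KMT} turned confinement for this equation into a theorem. They worked over
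$\mathbb{Q}(\delta)$, with the value $1$ on the vertical axis and independent
variables on the horizontal axis, and proved that two iterates share a
non-monomial factor only if they lie on a common elementary square. Together with
Mase they then treated independent variables on both axes, over any field
\cite{KMMT}. Co-primeness has since been proved for other lattice equations
\cite{Toda,KKMT}. Mase showed that, for generic data, the Laurent property,
irreducibility and co-primeness taken together do not depend on the domain
\cite{Mase}.

In these results the number of variables that enter an iterate grows without
bound. In practice one keeps a few initial values free and substitutes numbers
for the rest, and rigorous treatments of this procedure take the numbers to be
generic \cite{Mase2}. However, substitution can destroy both irreducibility and
co-primeness. General specialization theorems leave an exceptional set for each
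of the infinitely many pairs of iterates, so they say nothing about a given
choice of numbers.

The aim of this paper is to find how much genericity is really needed. Our main
theorem implies that, when $\delta$ is an indeterminate as in \cite{KMT},
\textit{two adjacent free initial values suffice, whatever non-zero constants
are placed at all the other initial sites}. It holds on every staircase and in
every characteristic, and it gives the factorization of each iterate into
absolutely irreducible factors. More free values and numerical $\delta$ are also
allowed, so that the theorems on the nonlinear dKdV equation in \cite{KMT} and
\cite{KMMT} are both special cases. An example shows that `two' cannot be
replaced by `one'.

The inductions in \cite{KMT,KMMT} use the new variable that enters at each
column. We have no such variable, and use non-archimedean absolute values
instead. We show that near its zeros a tau function has only two leading terms,
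like a one-soliton solution, and we read off irreducibility from these terms.
The idea that a valuation turns a discrete soliton equation into a box-ball
system \cite{TTMS} is found in \cite{Matsutani,Ormerod,Kanki}. Proving
irreducibility from leading terms goes back to Eisenstein and Dumas
\cite{Dumas}; see also \cite{Gao}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Singularity of dKdV equation with specialized initial values}
Let $K$ be a field and $\delta\in K\setminus\{0,-1\}$. We consider the nonlinear
dKdV equation
\begin{equation}
\frac{1}{w_{m+1}^{n+1}}-\frac{1}{w_m^n}+\e\,(w_m^{n+1}-w_{m+1}^n)=0,
\qquad \e=\frac{\delta}{1+\delta}. \label{nonlin}
\end{equation}
In terms of $u_{m,n}=1/w_m^n$ it reads
\begin{equation}
u_{m+1,n+1}=u_{m,n}+\frac{\e}{u_{m+1,n}}-\frac{\e}{u_{m,n+1}}. \label{ueq}
\end{equation}
Our arguments apply to every $\e\in K^\times$. Equation \eqref{ueq} is invariant
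under \textit{transposition}, which exchanges $m$ with $n$ and $\e$ with $-\e$.
This symmetry was also used in \cite{KMMT}.

\begin{Definition}
A staircase is a sequence of sites $p_k\in\mathbb{Z}^2$ $(k\in\mathbb{Z})$, with
$p_k$ on the diagonal $m-n=k$ and $p_{k+1}-p_k\in\{(1,0),(0,-1)\}$, along which
$m\to\infty$ as $k\to\infty$ and $n\to\infty$ as $k\to-\infty$. Each $p_k$ is
either fixed, and carries a value in $K^\times$, or free, and carries an
indeterminate of its own. We write $R$ for the ring of Laurent polynomials over
$K$ in the free values. Its units are called monomials.
\end{Definition}
The equation evolves on the domain $D=\bigcup_k(p_k+\mathbb{Z}_{\ge0}^2)$. The
two half-axes used in \cite{KMT} form a staircase. The main theorem has two
assumptions.
\begin{itemize}
\item[(C1)] Every free site has a free neighbour on the staircase.
\item[(C2)] $K$ has a non-archimedean absolute value, possibly trivial, such
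that $|\e ww'|<1$ whenever $w,w'$ are fixed initial values of \eqref{nonlin}
which are adjacent, or which have exactly two sites between them, both free.
\end{itemize}

All absolute values below are non-archimedean. Given radii $\rho_i>0$, the
\textit{Gauss norm} $|\sum c_Iz^I|=\max|c_I|\rho^I$ extends an absolute value
to rational functions of indeterminates $z_i$, with $|z_i|=\rho_i$.
\begin{Definition}
We write $f\approx g$ if $|f-g|<|g|$, and $f\sim g_1+g_2$ if
$|f-g_1-g_2|<\max(|g_1|,|g_2|)$. A sequence $(\xi_k)$ is quiet if
$|\xi_k\xi_{k+1}|>|\e|$ for all consecutive terms.
\end{Definition}
The relation $\approx$ respects products and quotients. In $f\sim g_1+g_2$ we
may replace $g_i$ by any $g_i'\approx g_i$, and we obtain $f\approx g_1+g_2$
whenever $|g_1+g_2|=\max(|g_1|,|g_2|)$.

We shall reduce everything to equation \eqref{ueq} on the quadrant $m,n\ge1$,
with boundary conditions given by a sequence $(x_k)_{k\in\mathbb{Z}}$:
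\begin{equation}
u_{1,1}=x_0,\qquad u_{m+1,1}=x_m-\frac{\e}{u_{m,1}},\qquad
u_{1,n+1}=x_{-n}+\frac{\e}{u_{1,n}}. \label{bc}
\end{equation}
We put $\tau_{m,n}=\prod_{i=1}^m\prod_{j=1}^n u_{i,j}$, so that
$\tau_{m,0}=\tau_{0,n}=1$. We denote by $N_k=N_k(m,n)$ the number of pairs
$(i,j)$ in this product with $i-j=k$.

\begin{Lemma}\label{quiet}
If the initial values $\xi_k=u_{p_k}$ on a staircase are quiet, then
$u_{m,n}\approx\xi_{m-n}$ on $D$. If $(x_k)$ is quiet, then the solution of
\eqref{ueq}, \eqref{bc} satisfies $u_{m,n}\approx x_{m-n}$, and
$\tau_{m,n}\approx\prod_k x_k^{N_k}$.
\end{Lemma}
\textbf{Proof}\;\;
By induction, each new value on the diagonal $k$ is the sum of a term
$\approx\xi_k$ and of smaller terms $\approx\pm\e/\xi_{k\pm1}$. The same holds
with $x$ in place of $\xi$.
\qed
Under (C2), any finite part of the initial data becomes quiet when the free
values of $u$ are given large radii. Hence all iterates are well-defined
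non-zero rational functions.

The next lemma is a polynomial version of the Laurent property, in the spirit of
Noumi and Yamada \cite{NY}. We include a short proof.
\begin{Lemma}\label{poly}
Let $\e$ and all $x_k$ be indeterminates. Then $\tau_{m,n}$ is a polynomial with
integer coefficients, of degree $N_k$ in $x_k$. For $m,n\ge1$,
\begin{align}
\tau_{m,n+1}\tau_{m-1,n-1}&=x_{-n}\tau_{m,n}\tau_{m-1,n}
 +\e\,\tau_{m,n-1}\tau_{m-1,n+1},\label{B1}\\
\tau_{m+1,n}\tau_{m-1,n-1}&=x_{m}\tau_{m,n}\tau_{m,n-1}
 -\e\,\tau_{m-1,n}\tau_{m+1,n-1}.\label{B2}
\end{align}
\end{Lemma}
\textbf{Proof}\;\;
The quantity $\gamma_{m}=u_{m,n+1}-\e/u_{m,n}$ satisfies $\gamma_1=x_{-n}$ and,
by \eqref{ueq}, $\gamma_{m+1}=\gamma_m u_{m,n}/u_{m,n+1}$. Hence
$\gamma_m=x_{-n}\tau_{m-1,n}^2/(\tau_{m-1,n-1}\tau_{m-1,n+1})$, which is
\eqref{B1}. Transposition gives \eqref{B2}.

We show by induction on $m+n$ that $\tau_{m,n}$ is a prime element of
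$\mathbb{Z}[\e,x]$ for $m,n\ge1$, starting from $\tau_{1,1}=x_0$. Once
$\tau_{m,n}$ is known to be a polynomial, it is congruent to $\prod x_k^{N_k}$
modulo $\e$, by lemma \ref{quiet} for the $\e$-adic absolute value. Thus it is
neither divisible by $\e$ nor associate to another $\tau$.

For $m=1$ or $n=1$, polynomiality is clear from \eqref{B1} or \eqref{B2}. For
$m,n\ge2$, the denominator of $\tau_{m,n}$ divides both $\tau_{m-1,n-2}$ and
$\tau_{m-2,n-1}$, which are co-prime. Next, iterating \eqref{B1} in $m$ gives
$\tau_{m,n+1}=Cx_{-n}+\e^m\tau_{m,n-1}$, where $C\neq0$ and $\tau_{m,n-1}$ do
not contain $x_{-n}$. If this were reducible, $\tau_{m,n-1}$ would be a prime
dividing it. By \eqref{B1} this prime would divide
$x_{-n}\tau_{m,n}\tau_{m-1,n}$, which is impossible. The terms $\tau_{m+1,1}$
are treated by transposition.

Finally, take the trivial absolute value on $\mathbb{Q}(\e)$ and any radii
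$|x_k|>1$. Lemma \ref{quiet} gives $|\tau_{m,n}|=\prod|x_k|^{N_k}$, which
determines the degrees.
\qed

From now on we write the boundary data in the form
\begin{equation}
x_m=r_m+\frac{\e}{r_{m+1}},\quad x_{-n}=r_{-n}-\frac{\e}{r_{-n-1}},\quad
x_0=\eta+\frac{\e}{r_1}=\zeta-\frac{\e}{r_{-1}} \label{param}
\end{equation}
for $m,n\ge1$. If the solution extends to the axes, we may take $r_m=u_{m,0}$
and $r_{-n}=u_{0,n}$. Transposition exchanges $r_k$ with $r_{-k}$ and $\eta$
with $\zeta$.

Removing the first column leaves a problem of the same form. We call it the
\textit{shift} and mark its data with a prime. Since $x_0'=x_1-\e/x_0$, we have
\begin{equation}
\tau_{m,n}=\tau_{1,n}\,\tau'_{m-1,n},\quad r'_m=r_{m+1},\quad
r'_{-n}=u_{1,n},\quad \eta'=\frac{r_1\eta}{x_0},\quad \zeta'=x_1. \label{shift}
\end{equation}
Here $r'_{-1}=x_0$. If $(\dots,r_{-2},r_{-1},x_0)$ is quiet, then
$r'_{-n}\approx r_{1-n}$ for $n\ge2$.

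The following lemma is our main tool. It describes $\tau_{m,n}$ when the data
are quiet except at $x_0$, which is arbitrary.
\begin{Lemma}\label{soliton}
Let $(r_k)_{k\ge1}$ and $(r_k)_{k\le-1}$ be quiet sequences in a valued field
$L$. Put $c=r_1$, $d=r_{-1}$, and assume $|c+d|=\max(|c|,|d|)$. Define
\[
\xi_k=r_k\ (k\le-2),\qquad \xi_{-1}=c+d,\qquad \xi_k=r_{k+2}\ (k\ge0),
\]
\[
q=\frac{cd\,\eta}{\e(c+d)},\qquad e_0=\frac cd,\qquad
e_{k+1}=\frac{\xi_k\xi_{k-1}}{\e}\,e_k\quad(k\in\mathbb{Z}).
\]
Then $|e_k|$ is strictly increasing. Suppose that $m>n\ge1$, or that $m=n\ge1$
and $|c|>|d|$. Then $|e_{m-n}|>1$, and for every $\eta\in L$,
\begin{equation}
\tau_{m,n}\sim A_{m,n}\eta^n+B_{m,n},\qquad
\left|A_{m,n}\eta^n/B_{m,n}\right|=|e_{m-n}q^n|, \label{two}
\end{equation}
where
\[
A_{m,n}=\prod_{k\ne0}r_k^{N_k},\qquad
B_{m,n}=\frac{\e^m}{r_1\cdots r_m}\prod_{i=1}^m\prod_{j=2}^n\xi_{i-j}.
\]
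\end{Lemma}
Note that $B_{m,n}$ depends on $c$ and $d$ only through the factor
$(c+d)^{n-1}/c$.

\noindent\textbf{Proof}\;\;
The sequence $(\xi_k)$ is quiet, so $\theta_k=\e/(\xi_k\xi_{k-1})=e_k/e_{k+1}$
satisfies $|\theta_k|<1$. The assumption on $|c+d|$ gives
$|e_1|\ge|cr_2/\e|>1$ and $|e_{-1}|\le|\e/(dr_{-2})|<1$.

First let $\eta$ be an indeterminate, with a Gauss norm such that $|q|<1$. For
$m,n\ge0$ put
\[
S_{m,n}=1+e_{m-n}q^n,\qquad
G_{m,n}=\frac{S_{0,0}}{S_{m,0}S_{0,n}}\prod_{i=1}^m\prod_{j=1}^n\xi_{i-j}.
\]
We always have $|S_{m,n}|=\max(1,|e_{m-n}q^n|)$. Moreover $S_{0,0}=(c+d)/d$,
and $S_{m,0}\approx e_m$, $S_{0,n}\approx1$ for $m,n\ge1$. It follows that
$G_{m,n}\approx B_{m,n}$ for $m,n\ge1$. We claim that
\begin{equation}
\tau_{m,n}\approx G_{m,n}S_{m,n}\qquad\mbox{for all } m,n\ge0. \label{claim}
\end{equation}

For $mn=0$ both sides equal $1$. For $n=1$, equations \eqref{B2} and
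\eqref{param} give $\tau_{m,1}=(\e/r_m)\tau_{m-1,1}+\eta\,r_1\cdots r_{m-1}$.
Hence
\[
\tau_{m,1}\approx\frac{\e^m}{r_1\cdots r_m}+\eta\,r_1\cdots r_{m-1}.
\]
The right hand side equals $B_{m,1}S_{m,1}$ for $m\ge2$ and
$B_{1,1}(S_{1,1}+q)$ for $m=1$. Thus \eqref{claim} holds for $n=1$.

We now use \eqref{B1} to proceed by induction on $n$, and in each row by
induction on $m$. Put $k=m-n$. For $m,n\ge1$ we have
\[
\frac{x_{-n}G_{m,n}G_{m-1,n}}{G_{m,n+1}G_{m-1,n-1}}
=\frac{x_{-n}S_{0,n+1}S_{0,n-1}}{\xi_{-n}S_{0,n}^2}\approx1,\qquad
\frac{\e\,G_{m,n-1}G_{m-1,n+1}}{G_{m,n+1}G_{m-1,n-1}}=\theta_k .
\]
It is therefore enough to check that
\begin{align*}
(1+e_{k-1}q^{n+1})(1+e_kq^{n-1})\approx{}&(1+e_kq^n)(1+e_{k-1}q^n)\\
&+(\theta_k+e_kq^{n-1})(1+e_{k-2}q^{n+1}),
\end{align*}
and that neither product on the right has a larger norm than the left hand side.
After expansion, both sides contain the terms $1$, $e_kq^{n-1}$ and
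$e_ke_{k-1}q^{2n}$, and the largest of their norms is the norm of the left hand
side. Every other term is strictly smaller than one of these three. This proves
\eqref{claim}.

Now let $(m,n)$ be as in the statement. By lemma \ref{poly},
$\tau_{m,n}/B_{m,n}=\sum_{j=0}^n\beta_jq^j$ with $\beta_j\in L$. Using
\eqref{claim} at the radius $|q|=|e_k|^{-1/n}<1$, we find $\beta_0\approx1$,
$\beta_n\approx e_k$, and $|\beta_j|<|e_k|^{j/n}$ for $0<j<n$. Therefore
$\tau_{m,n}\sim B_{m,n}e_kq^n+B_{m,n}$ for every value of $\eta$. When $\eta$
has a very large radius, lemma \ref{quiet} gives
$\tau_{m,n}\approx A_{m,n}\eta^n$, which identifies the first term.
\qed

In the next three propositions $K$ is algebraically closed and
$|K^\times|=\mathbb{R}_{>0}$. Every valued field has such an extension, and its
residue field $F$ is algebraically closed. Given a Gauss norm in two variables,
we rescale the variables and a (Laurent) polynomial $f$ to have norm $1$, and
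pass to $F$. This gives the \textit{reduction} of $f$, which we write in
variables $X,Y$. The \textit{width} of $f$ in a variable is its highest exponent
minus its lowest exponent. We use two standard facts.
\begin{itemize}
\item[(R1)] Reduction is multiplicative up to constants, and does not increase
degrees or widths. Hence, if it preserves a degree or a width of $f$, it does so
for every factor of $f$.
\item[(R2)] If $H\in F(Y)$ has a zero or pole of order prime to $n$, then
$X^n-H$ is irreducible over $F(Y)$ \cite{Dumas}.
\end{itemize}
A norm is \textit{balanced} if the two terms in \eqref{two} have equal norms.
The letters $\alpha,\beta$ denote elements of $K^\times$ which may change from
line to line but do not depend on the radii.

\begin{Proposition}\label{corner}
Let $(\dots,r_{-2},r_{-1},r_2,r_3,\dots)$ be a quiet sequence in $K$, let
$x_0,x_1$ be indeterminates, and let $r_1=x_1-\e/r_2$. Then the $\tau_{m,n}$
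$(m,n\ge1)$ are irreducible in $K[x_0,x_1]$ and pairwise non-associate. Their
degrees in $(x_0,x_1)$ are $(m,m-1)$ for $m\le n$, and $(n,n)$ for $m>n$.
\end{Proposition}
\textbf{Proof}\;\;
The stated degrees are upper bounds by lemma \ref{poly}.

(i) Let $m\le n$. Take a Gauss norm in $(\zeta,x_1)$ with
$|\e/r_2|<|x_1|<|r_{-1}|$, so that $r_1\approx x_1$. The transpose of lemma
\ref{soliton} gives $\tau_{m,n}\sim\alpha\zeta^mx_1^{m-1}+\beta$. At the
balanced radius of $\zeta$, the reduction is $X^mY^{m-1}$ plus a non-zero
constant. It is irreducible and attains both degree bounds. Since
$\zeta-x_0\in K$, (R1) shows that $\tau_{m,n}$ is irreducible.

(ii) Let $m>n$. On $K(x_1)=K(r_1)$ take the Gauss norm with $|r_1|=|r_{-1}|$.
Lemma \ref{soliton} gives
\begin{equation}
\tau_{m,n}\sim\alpha r_1^n\eta^n+\beta\,(r_1+r_{-1})^{n-1}/r_1. \label{lower}
\end{equation}
At the balanced radius of $\eta$, the reduction is proportional to $X^n-H(Y)$,
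where $H$ has a pole of order $n+1$. Thus $\tau_{m,n}$ is irreducible of degree
$n$ in $K(x_1)[x_0]$.

To exclude factors in $K[x_1]$, take a Gauss norm in $(x_0,x_1)$ with
$|\e/r_{-1}|<|x_0|<|r_2|$ and $|x_1|=|\e/x_0|$. The shift has $c'=r_2$,
$d'=x_0$, $\eta'\approx x_1-\e/x_0$ and $|q'|=1$. Lemma \ref{soliton} applies to
$\tau'_{m-1,n}$, and the first term dominates. Hence
$\tau_{m,n}\approx\alpha(x_0x_1-\e)^n$. By (R1), a non-constant factor in
$K[x_1]$ would give a non-constant factor of $(XY-1)^n$ in $F[Y]$, which is
impossible.

(iii) Associate terms have equal degrees. So they both fall under (i) or both
under (ii), with the same $\min(m,n)$. The balanced radius is the common norm of
the roots in $\zeta$ or $\eta$. It determines $|m-n|$, because $|e_k|$ is
strictly increasing.
\qed

The next proposition treats two free values in the middle of a straight row,
which is the situation of \cite{KMT}.
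\begin{Proposition}\label{straight}
Let $(\dots,r_{-2},r_{-1},h,r_3,r_4,\dots)$ be a quiet sequence in $K$. Let
$r_1=a$ and $r_2=b$ be indeterminates, and let $\eta=h$. Then the $\tau_{m,n}$
$(m,n\ge1)$ are irreducible in $K[a^{\pm1},b^{\pm1}]$ and pairwise
non-associate. For $m\ge2$ they have positive width in both variables.
\end{Proposition}
\textbf{Proof}\;\;
Put $g=r_3$ and $s=x_0$. The only non-constant $x_k$ are
\[
s=h+\e/a,\qquad x_1=a+\e/b,\qquad x_2=b+\e/g.
\]
The $a$-width of $\tau_{m,n}$ is thus at most $N_0+N_1$, which is $2m-1$ for
$m\le n$ and $2n$ for $m>n$. We shall see that equality holds.

(i) \textit{The case $m=1$.} The $\tau_{1,n}$ involve no $x_k$ with $k>0$. By
proposition \ref{corner} they have degree one in $s$, and no two are
proportional. They do not vanish at $s=h$, by lemma \ref{quiet}. So they are
irreducible of $a$-width one, and pairwise non-associate. From now on $m\ge2$.

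(ii) \textit{The curve $ab=-\e$.} On this curve $x_1=0$, and \eqref{B2} gives
$\tau_{2,n}=(-\e)^n$, that is, $u_{1,n}u_{2,n}=-\e$. (Such strips are studied in
\cite{UWGR}.) After two shifts we have $\eta''=abh/(u_{1,1}u_{2,1})=h$ and
\[
x''_{-n}=u_{2,n}-\e/u_{2,n+1}=u_{1,n+1}-\e/u_{1,n}=x_{-n}.
\]
Thus $(x''_k)$ is a quiet sequence in $K$, and
$\tau_{m,n}=(-\e)^n\tau''_{m-2,n}$ is a non-zero constant on the curve.
Consequently \textit{every factor of $\tau_{m,n}$ becomes a monomial in $a$ when
$b=-\e/a$}. This excludes the factors $a-\kappa$ and $b-\kappa$
$(\kappa\in K^\times)$. So every irreducible factor has positive width in both
variables.

(iii) \textit{Leading terms.} The shift has $c'=b$, $d'=s$, $\eta'=ah/s$ and
$\zeta'=x_1$. For any absolute value on $K(a,b)$ extending that of $K$, with
$|b|=|h|$ and $|s+b|=|s|\ge|h|$, lemma \ref{soliton} and its transpose give
\begin{align}
\tau_{m,n}&\sim\alpha a^nb^n+\beta s(s+b)^{n-1}/b&&(m\ge n+2),\label{F1}\\
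\tau_{m,n}&\sim\alpha s^mb^{m-2}x_1^{m-1}+\beta(s+b)^{m-2}&&(m\le n).\label{F2}
\end{align}
Here $|q'|$ equals $|h\eta'/\e|$ in \eqref{F1} and $|hx_1/\e|$ in \eqref{F2}.
The numbers $|e'_k|$ $(k\ge1)$ are the same for all such absolute values. We
call the Gauss norm with $|a|=|\e/h|$ and $|b|=|h|$ \textit{central}, and for it
we take $X=ha/\e$, $Y=b/h$. It has $|q'|=1$, so the first terms dominate.

(iv) \textit{The case $2\le m\le n$.} By \eqref{F2}, the central reduction of
$f=a^m\tau_{m,n}\in K(b)[a]$ is $(X+1)^m(XY+1)^{m-1}/Y$, up to a constant. So
the $a$-width is $2m-1$. In a valued algebraic closure of $K(b)$, the polynomial
$f$ has $m$ roots $a\approx-\e/h$ and $m-1$ roots $a\approx-\e/b$.

Now take a Gauss norm in $(x_1,b)$ with $|b|=|h|$ and $|x_1|<|\e/h|$. Then
$a\approx-\e/b$, $s\approx h-b$ and $s+b\approx h$, and \eqref{F2} becomes
\[
b^mf\sim\alpha(h-b)^mb^{m-2}x_1^{m-1}+\beta .
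\]
There is a balanced radius $|x_1|=\rho<|\e/h|$. The reduction at this radius is
irreducible of degree $m-1$ over $F(Y)$, by (R2) at $Y=1$. Hence one irreducible
factor of $f$ has $m-1$ roots with $|x_1|=\rho$, and these are all the roots
$a\approx-\e/b$.

Any further irreducible factor would therefore be $\approx\mu\,(ha+\e)^i$ in the
central norm, with $\mu$ a monomial and $i\ge1$. The substitution $b=-\e/a$
preserves the central norm of each monomial, so this factor would not become a
monomial. This contradicts (ii). Thus $\tau_{m,n}$ is irreducible.

(v) \textit{The case $m=n+1$.} In the central norm we have
$\tau'_{i,j}\approx A'_{i,j}\eta'^{\,j}$ for $i>j$ and
$\tau'_{i,j}\approx A'_{i,j}x_1^{i}$ for $i<j$. Write
$\tau'_{j,j}=A'_{j,j}t_j$. Then $t_1=\eta'+\e/b$, and \eqref{B1} at $(j+1,j)$
gives $t_{j+1}\sim\eta't_j+(\e/b)x_1^j$. Since $x_1-\eta'=\e(b+s)/(bs)$, the
corresponding exact recurrence is solved by
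\[
\frac{b\,\eta'^{\,j}+s\,x_1^j}{b+s}
=\left(\frac{\e}{sZ}\right)^{j}Q_j,\qquad
Q_j=\frac{X^jZ^{j+1}+(X+1)^{j+1}(Z+1)^j}{X+Z+1},
\]
where $Z=XY=ab/\e$. Here $Q_j$ is a polynomial with integer coefficients,
constant term $1$ and highest homogeneous part $X^jZ^j$. So the solution has
norm $|\e/h|^j$, no cancellation occurs in the recurrence, and $t_j$ is
$\approx$ this solution. The central reduction of $\tau_{n+1,n}$ is therefore a
monomial times $Q_n$, and the $a$-width is $2n$. By (R1) it remains to show that
$Q_n$ is irreducible over $F$.

Put $U=X/(Z+1)$ and $V=Z/(X+1)$. Then $X+1=(1+U)/(1-UV)$ and
$Z+1=(1+V)/(1-UV)$. So $F[X,Z]$ with $X+1$, $Z+1$, $X+Z+1$ inverted coincides
with $F[U,V]$ with $1+U$, $1+V$, $1-UV$ inverted. In this ring $Q_n$ is
associate to the irreducible polynomial $U^nV^{n+1}+1$. Neither $X+1$ nor $Z+1$
divides the numerator of $Q_n$, and $X+Z+1$ does not divide $Q_n$ because $X+Z$
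does not divide $X^nZ^n$. Hence $Q_n$ is irreducible.

(vi) \textit{The case $m\ge n+2$.} First take a Gauss norm in $(a,b)$ with
$|b|=|h|$ and $|a|<|\e/h|$. Then $s+b\approx s\approx\e/a$ and
$|q'|=|ha/\e|^2$, so there is a balanced radius of $a$ in this range. By
\eqref{F1}, the reduction there is, up to a monomial, $X^{2n}Y^{n+1}$ plus a
non-zero constant. The $a$-width is thus $2n$. For even $n$ this binomial is
irreducible, and for odd $n$ it is a product of two irreducible binomials of
width $n$ in $X$. So a reducible $\tau_{m,n}$ would have a factor of odd
$a$-width. We exclude this with a second norm.

Take $|a|=|\e/h|$ and $|b|<|h|$. Then $|s|=|h|$ and
$x_0'=\eta'+\e/b\approx\e/b$, so that $(\dots,r'_{-1},x_0')$ is quiet. A second
shift gives
\[
c''=g,\qquad d''\approx\e/b,\qquad r''_{-2}\approx s,\qquad
\eta''\approx hab^2/(\e s).
\]
Lemma \ref{soliton} applies to $\tau''_{m-2,n}$ for all $|b|<|h|$ if
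$m\ge n+3$, and for $|\e/g|<|b|<|h|$ if $m=n+2$. It yields
\begin{equation}
\tau_{m,n}\sim\alpha a^nb^n+\beta s^n(g+\e/b)^{n-1}/b. \label{F3}
\end{equation}
For $|\e/g|<|b|<|h|$ we have $|q''|=|b/h|$ and $|e_0''|=|gb/\e|$. Hence the
first term dominates as $|b|\to|h|$. The second term dominates as
$|b|\to|\e/g|$ if $m=n+2$, and as $|b|\to0$ if $m\ge n+3$. So there is a
balanced radius of $b$. The reduction of \eqref{F3} there is, up to a monomial,
\[
X^{2n}+(X+1)^nH(1/Y),
\]
where $H$ is a non-constant polynomial. It has the full width $2n$ in $X$.

Consider the smooth projective curve defined by one of its irreducible factors.
On it $X$ and $Y$ are non-constant, and $(X^2/(X+1))^n=-H(1/Y)$. Comparing
divisors of poles, we find
\[
n(\Delta_{-1}+\Delta_\infty)=(\deg H)\,E,
\]
where $\Delta_{-1},\Delta_\infty$ are the fibres of $X$ over $-1,\infty$, and
$E$ is the fibre of $Y$ over $0$. The divisors $\Delta_{-1}$ and $\Delta_\infty$
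are disjoint and have the same degree. So $E$ is a sum of two divisors of equal
degree. Its degree, which is the $X$-width of the factor, is therefore even. By
(R1), every factor of $\tau_{m,n}$ has even $a$-width, and $\tau_{m,n}$ is
irreducible.

(vii) \textit{Distinct terms.} Associate terms have the same $a$-width. So
either both have $m\le n$ with the same $m$, or both have $m>n$ with the same
$n$. In the first case we use (i), or the radius $\rho$ in (iv), which
determines $n$. In the second case the central reduction is a monomial unless
$m=n+1$, and for $m\ge n+2$ the balanced radius of $a$ in (vi) determines $m$.
\qed

We now return to a staircase, and define its tau function by
\begin{equation}
P_{m,n}=\prod_{\substack{(i,j)\in D\\ i\le m,\ j\le n}}u_{i,j},
\qquad\mbox{so that}\qquad
w_m^n=\frac{P_{m-1,n}P_{m,n-1}}{P_{m,n}P_{m-1,n-1}}\ \mbox{ on } D.
\label{relation}
\end{equation}
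The product is finite. It is empty outside $D$, and is a monomial on the
staircase.

\begin{Proposition}\label{pair}
Suppose that $p_k$ and $p_{k+1}=p_k+(1,0)$ are the only free sites, with
$u_{p_k}=a$ and $u_{p_{k+1}}=b$, and that (C2) holds. Then every $P_p$
$(p\in D)$ is a monomial or is irreducible in $K[a^{\pm1},b^{\pm1}]$, and the
$P_p$ are pairwise co-prime. If $p$ lies strictly above the row of the free
sites and not to the left of $p_{k+1}$, then $P_p$ has positive width in both
variables.
\end{Proposition}
\textbf{Proof}\;\;
The site $p_{k-1}$ is to the left of or above $p_k$, and $p_{k+2}$ is to the
right of or below $p_{k+1}$. We translate the lattice as in the table, after a
transposition in case 4, and put $r_m=u_{m,0}$, $r_{-n}=u_{0,n}$ where these are
defined.
\[
\begin{array}{c|cc|cc|cc}
\mbox{case}&p_{k-1}&p_{k+2}&a&b&x_0&x_1\\ \hline
1&\mbox{left}&\mbox{right}&u_{1,0}&u_{2,0}&u_{0,0}-\e/r_{-1}+\e/a&a+\e/b\\
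2&\mbox{above}&\mbox{right}&u_{0,0}&u_{1,0}&a-\e/r_{-1}+\e/b&b+\e/r_2\\
3&\mbox{left}&\mbox{below}&u_{1,1}&u_{2,1}&a&b+\e/a\\
4&\mbox{above}&\mbox{below}&u_{1,0}&u_{1,1}&b&a+\e/r_2
\end{array}
\]
Apart from $a$ and $b$, all values outside the quadrant $m,n\ge1$ are constants.
By lemma \ref{quiet}, each of them is $\approx$ the fixed initial value on its
diagonal. Thus $P_{m,n}$ is a monomial outside the quadrant, and a monomial
times $\tau_{m,n}$ inside it.

Condition (C2) says that the fixed values of $u$, read in order, form a quiet
sequence. So case 1 follows from proposition \ref{straight} with
$h=u_{0,0}-\e/r_{-1}\approx u_{0,0}$. In the other cases
$K[a^{\pm1},b^{\pm1}]$ is a localization of $K[x_0,x_1]$, and proposition
\ref{corner} gives irreducibility and co-primeness.

If the last assertion failed in case 2, 3 or 4, the irreducible curve
$\tau_{m,n}=0$ would be one of the curves $a=\kappa$ or $b=\kappa$
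$(\kappa\in K)$. These have degree at most one in each of $x_0$ and $x_1$, so
$\min(m,n)=1$. In case 3 the assertion concerns only $m,n\ge2$. In case 4 it
concerns $m\ge2$, where $\tau_{m,n}$ involves both $x_0$ and $x_1$, while the
equations $a=\kappa$ and $b=\kappa$ do not. In case 2, $\tau_{m,n}$ involves
$x_0$, so the curve is not $b=\kappa$. Nor is it $a=\kappa$: for $m=1$ it is a
line $x_0=\mbox{const}$, and for $m>n=1$ equation \eqref{lower} shows that its
root satisfies $a-\e/r_{-1}=\eta\approx\alpha/b^2$.
\qed

We can now prove the main theorem, in which $K$ is again an arbitrary field.
\begin{Theorem}\label{main}
Consider the nonlinear dKdV equation \eqref{nonlin} with initial values on a
staircase which satisfy (C1) and (C2).
\begin{itemize}
\item[(a)] The $P_{m,n}$ belong to $R$ and are pairwise co-prime.
\item[(b)] If the free sites are consecutive, every $P_{m,n}$ is a monomial or
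is absolutely irreducible.
\item[(c)] Write $w_m^n$ and $w_{m'}^{n'}$ in lowest terms. If $|m-m'|\ge2$ or
$|n-n'|\ge2$, then the two numerators and the two denominators are pairwise
co-prime in $R$.
\end{itemize}
\end{Theorem}
\textbf{Proof}\;\;
We may assume that $K$ is algebraically closed. Each assertion concerns finitely
many sites at a time, and hence finitely many initial values.

Let $a,b$ be adjacent free values of $u$, and let $K_1$ be the field generated
over $K$ by the other free values that occur. We give these very large radii,
and enlarge $K_1$ to an algebraically closed field with value group
$\mathbb{R}_{>0}$. We replace the remote initial values, which do not occur, by
a very large constant. By (C2), the sequence of initial values with $a,b$
deleted is now quiet. So proposition \ref{pair} or its transpose applies. Its
conclusions descend to the localization $K_1[a^{\pm1},b^{\pm1}]$.

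(a) A prime $\pi$ of $R$ has positive width in some free value, and by (C1) this
value belongs to an adjacent pair $a,b$. Then $\pi$ remains prime in
$K_1[a^{\pm1},b^{\pm1}]$. Hence the order of $\pi$ in $P_p$ is non-negative for
every $p$, and is positive for at most one $p$.

(b) Let $p\in D$ be a site not on the staircase. Let $p_i$ be the last initial
site in the row of $p$, and $p_j$ the first in its column. Only the values at
$p_i,\dots,p_j$ can occur in a prime factor of $P_p$. For each adjacent free
pair, at most one prime factor, counted with multiplicity, involves either
member of the pair. If both members lie among $p_i,\dots,p_j$, then $p$
satisfies the condition in the last assertion of proposition \ref{pair} or of
its transpose, so this factor exists and involves both. Since the free sites are
consecutive, $P_p$ has at most one prime factor.

(c) This follows from (a) and \eqref{relation}, since the two iterates have no
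$P_p$ in common.
\qed

\begin{Corollary}\label{cor}
Assume (C1); for instance, let just two adjacent sites be free. Then the
conclusions of theorem \ref{main} hold in each of the following cases:
\begin{itemize}
\item $K=K_0(\delta)$, where $K_0$ is any field and $\delta$ is an
indeterminate, and the fixed values are arbitrary elements of $K_0^\times$;
\item $K=\mathbb{Q}$, $\delta$ is an integer other than $0,\pm1$, and the fixed
values of $w$ are arbitrary non-zero integers;
\item $K$, $\delta$ and the fixed values are arbitrary, and there are at least
three free sites between any two fixed ones.
\end{itemize}
\end{Corollary}
\textbf{Proof}\;\;
Condition (C2) holds for the $\delta$-adic absolute value, for the $p$-adic one
with $p\mid\delta$, and for the trivial one, respectively.
\qed
The theorem of \cite{KMT} is contained in the first case, with $K_0=\mathbb{Q}$,
$w_0^n=1$ and all $w_m^0$ $(m\ge1)$ free. The theorem of \cite{KMMT} on the
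nonlinear dKdV equation is contained in the third case, with no fixed sites.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks and discussions}
We have shown that the co-primeness of the dKdV equation survives the
specialization of all but two adjacent initial values. Lemma \ref{soliton}
locates the zeros of the tau functions, propositions \ref{corner} and
\ref{straight} turn this into irreducibility, and theorem \ref{main} shows that
every non-monomial factor of an iterate stays within one elementary square.
Neither assumption of the theorem can be omitted.

First, \textit{one free value is not enough}. Over $\mathbb{Q}(\delta)$, let
$w_0^0$ be free, and take $w_0^n=1$ and $w_m^0=(-1)^m$ for $m,n\ge1$. Then (C2)
holds. The map $u_{m,n}\mapsto(-1)^{m+n}u_{n,m}$ preserves both \eqref{ueq} and
these data, so $u_{m,1}=\pm u_{1,m}$ for all $m$. By \eqref{bc}, $u_{m,1}$ is a
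non-constant M\"obius function of $u_{0,0}$. For $m\ge2$ its value at
$u_{0,0}=\infty$ is $\approx x_{m-1}$, which is finite and non-zero, so it is
not a monomial. Thus iterates at arbitrarily large distances have common
factors.

Second, \textit{some condition such as (C2) is needed}, even if the whole row is
free. With the boundary condition $w_0^n=1$ $(n\ge0)$ of \cite{KMT} we have
$u_{1,n+1}=1-\e+\e/u_{1,n}$. The matrix of this M\"obius map has the eigenvalues
$1$ and $-\e$. It has finite order if $-\e\ne1$ is a root of unity, and also if
$\delta$ is algebraic over a finite field. In these cases the non-monomial term
$u_{1,1}$ recurs periodically, and co-primeness fails. Together with corollary
\ref{cor}, this answers the question on positive characteristic raised in
\cite{KMT}, for the boundary condition used there. In characteristic $p$, the
theorem of \cite{KMT} holds if and only if $\delta$ is transcendental over
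$\mathbb{F}_p$.

Condition (C2) is sufficient, and we do not claim that it is necessary. We have
not classified the numerical data that violate it and still give co-primeness,
nor the data for which a single free value suffices. It would also be
interesting to extend lemma \ref{soliton} to other equations with a box-ball
limit, such as the discrete Toda equation.

\end{document}
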